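# Dispersion of weakly dependent channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a discrete memoryless channel, Strassen's theorem gives the logarithm of the largest code size up to $o(\sqrt n)$, with a Gaussian second-order term. Many channels have memory, or delete and insert symbols. For such channels the expansion has been obtained only in special cases with an explicit optimal input. We introduce a moment condition on the cost of coupling a channel to one that acts independently on blocks. It is modelled on the $L^p$–$m$-approximability of Hörmann and Kokoszka. We prove that Strassen's expansion holds under this condition alone. The result covers all indecomposable finite-state channels and the standard insertion and deletion channels. For channels driven by i.i.d. innovations, the polynomial decay of memory that we require is sharp. We also show that the deletion channel has a finite and strictly positive dispersion.

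## 1. Introduction

Let $M^*(n,\varepsilon)$ be the largest number of messages that can be sent in $n$ uses of a channel with average error probability at most $\varepsilon$. For a discrete memoryless channel, Strassen [19] showed that

$$\log M^*(n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).\tag{1.1}$$

Here $C$ is the capacity and $\Phi$ is the standard normal distribution function. The dispersion $V_\varepsilon$ takes one value for $\varepsilon<1/2$ and one for $\varepsilon>1/2$. Since the work of Hayashi [9] and Polyanskiy, Poor and Verdú [14], (1.1) has been the standard description of coding at a given block length.

Physical channels often remember earlier inputs or lose synchronization. Coding theorems for the two classical models of these effects are old. They are due to Blackwell, Breiman and Thomasian [3] for indecomposable finite-state channels, and to Dobrushin [5] for channels with synchronization errors. Second-order results with memory are known for additive Markov noise [9], the Gilbert–Elliott channel [15], and channels whose state is known at both ends (Tomamichel and Tan [20]). In these cases the optimal input can be written down. For a general finite-state channel, and for the deletion channel, it is unknown. To our knowledge, the validity of (1.1) has remained open for both. We prove it here.

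Our starting point comes from time series analysis. Hörmann and Kokoszka [10] replace the remote innovations of a process by independent copies, measure the effect in $L^p$, and transfer results from the resulting $m$-dependent process. We apply this coupling to the noise of a channel. The new difficulty is that the input is chosen by the encoder and satisfies no dependence condition. We show that none is needed: if an input nearly achieves capacity, its information density is close to a sum over blocks, and most of its block marginals nearly achieve capacity too.

Section 2 introduces the dependence condition and verifies it for three families of channels. Section 3 identifies the dispersion as a limit of information variances, which play the role of the long-run variance in [10]. Section 4 contains the main result and shows that the decay assumption cannot be relaxed. Section 5 treats the deletion channel, whose capacity is surveyed by Cheraghchi and Ribeiro [4]. The longer proofs are given in the Appendix.

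## 2. Approximable channels

Let $\mathcal X$ and $\mathcal Y$ be finite input and output alphabets. Logarithms are natural. The edit distance $d(y,z)$ is the least number of insertions, deletions and substitutions that turn the string $y$ into $z$. For concatenations,

$$d(yz,y'z')\le d(y,y')+d(z,z').\tag{2.1}$$

Fix $K\ge1$, and let $S_n$ be the set of strings over $\mathcal Y$ of length at most $Kn^2$. A *channel* is a sequence of Markov kernels $W_n$ from $\mathcal X^n$ to $S_n$. The letter $\kappa$ denotes constants that may change from line to line. They may depend on the channel and on fixed parameters, but not on block lengths or inputs.

**Definition 2.1.** A channel is *approximable* if there are $p>2$ and $0\le\gamma<1/2$ with the following property. For all $x'\in\mathcal X^{n'}$ and $x''\in\mathcal X^{n''}$, with $n=n'+n''$, one can couple $Y\sim W_n(\cdot|x'x'')$ with independent $Y'\sim W_{n'}(\cdot|x')$ and $Y''\sim W_{n''}(\cdot|x'')$ so that

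$$\|d(Y,Y'Y'')\|_p\le Kn^\gamma .$$

Qualitative coupling conditions in Hamming distance were used by Gray and Ornstein [8] and Neuhoff and Shields [13] in the first-order theory. Definition 2.1 prescribes a rate, and the edit distance lets it accommodate lost symbols. One cut can be iterated to many.

**Lemma 2.1.** *Suppose the channel is approximable. Split $x\in\mathcal X^n$ into consecutive blocks $x_1,\dots,x_k$ with lengths $n_j\in[m,2m]$. Then $Y\sim W_n(\cdot|x)$ can be coupled with independent $Y_j\sim W_{n_j}(\cdot|x_j)$ so that*

$$\|d(Y,Y_1\cdots Y_k)\|_p\le\kappa km^\gamma .$$

*Proof.* Divide the blocks into groups of sizes $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$, and apply Definition 2.1. Repeat independently within each group, sampling the new outputs conditionally on the output of that group. At depth $l$, where $2^l<k$, at most $2^l$ groups are divided, each of total length at most $4km2^{-l}$. By (2.1) and Minkowski's inequality, the cost is at most

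$$\sum_{2^l<k}2^lK(4km2^{-l})^\gamma\le\kappa km^\gamma.\qquad\square$$

In the following examples, each input letter produces a word, possibly empty. The receiver sees the concatenation of these words without separators.

**Example 2.1** (Synchronization errors). In Dobrushin's model the words are independent, and the law of each depends only on the corresponding input letter. Deletions, insertions and duplications are of this form. If the words have bounded length, Definition 2.1 holds with $Y=Y'Y''$.

Suppose only that the word lengths have finite sixth moments, as for geometric or Poisson repetitions. Truncate the output after $n^2$ letters. This moves $Y$ by at most $|Y|^2/n^2$ in edit distance, which is bounded in $L^3$. The truncated channel is therefore approximable with $p=3$ and $\gamma=0$.

**Example 2.2** (Finite-state channels). Given the current input letter and state, a fixed kernel generates the next state and a word of length at most $L$. The initial state $s_0$ is fixed. The channel is *indecomposable* if the law of the state at time $N$ forgets the initial state as $N\to\infty$, uniformly in the input (Gallager [7], Section 4.6). Examples include Markov noise, intersymbol interference with quantized output, and Markov bursts of deletions.

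Choose $N$ so that any two such laws, for a common input, are within $1/2$ in total variation. After the cut, run the true channel together with a copy restarted from $s_0$. On each stretch of $N$ steps, couple the terminal states maximally. Once they agree, run the two channels identically. The meeting time $\tau$ satisfies $P(\tau>lN)\le2^{-l}$. The conditional law of the copy does not depend on what happened before the cut, and $d(Y,Y'Y'')\le L\tau$. Thus the channel is approximable with $\gamma=0$ and any $p$.

**Example 2.3** (Channels driven by innovations). Let the word at time $t$ be

$$Z_t=f(x_t,x_{t-1},\dots;\zeta_t,\zeta_{t-1},\dots),$$

of length at most $L$. The $\zeta_t$ are i.i.d., and $x_t$ is a fixed letter for $t\le0$. As in [10], define $Z_t^{(m)}$ by replacing $\zeta_{t-m},\zeta_{t-m-1},\dots$ with independent copies. Replace also $x_{t-m},x_{t-m-1},\dots$ with arbitrary letters. Let $\beta_m$ be the supremum of $P(Z_t\ne Z_t^{(m)})$ over both input sequences.

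Resampling all innovations before the cut, and resetting the inputs there to the fixed letter, gives

$$\|d(Y,Y'Y'')\|_p\le L\sum_{m\le n}\beta_m^{1/p}.$$

Convergence of this series is the $L^p$–$m$-approximability of [10], imposed uniformly in the input. We need less. If

$$\beta_m=O(m^{-\alpha})\quad\text{for some }\alpha>1,\tag{2.2}$$

choose $p\in(\max(2,\alpha),2\alpha)$. Then Definition 2.1 holds with $\gamma=1-\alpha/p$.

## 3. Convergence of the information variance

Let $X$ have law $P$ on $\mathcal X^n$. Let $Y$ be the output, with law $PW_n$. The information density and its conditionally centered version are

$$\iota=\log\frac{W_n(Y|X)}{PW_n(Y)},\qquad \xi=\iota-E[\iota|X].$$

Set

$$I_n(P)=E\iota,\quad C_n=\max_PI_n(P),\quad \Delta_n(P)=C_n-I_n(P),\quad v_n(P)=E\xi^2 .$$

We call $\Delta_n(P)$ the *deficiency* of $P$. The first result is a rough bound that holds for every input.

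**Lemma 3.1.** *For an approximable channel and every $\eta>0$, we have $\|\xi\|_p\le\kappa n^{1/2+\eta}$, uniformly in $P$.*

In the memoryless case, the two dispersions are the extreme values of $v_1(P)$ over inputs with zero deficiency. With memory, effects at the ends of a block may decide which input is exactly optimal. We therefore allow a tolerance. Fix $\delta\in(\gamma,1/2)$ and put

$$V_n^-=\inf_{\Delta_n(P)\le n^\delta}\frac{v_n(P)}n,\qquad V_n^+=\sup_{\Delta_n(P)\le n^\delta}\frac{v_n(P)}n .$$

**Theorem 3.1.** *Suppose the channel is approximable.*

(a) *There is a constant $C$ such that $|C_n-nC|\le\kappa n^\gamma\log(2n)$.*

(b) *The limits $V^\pm=\lim_nV_n^\pm$ exist, and $0\le V^-\le V^+<\infty$.*

Part (a) follows the familiar argument of revealing block boundaries to the receiver; see Dobrushin [5] and Fertonani and Duman [6]. Part (b) is the essential step. Concatenating good inputs makes the deficiency grow linearly, so it does not preserve the tolerance $n^\delta$. Our proof goes the other way, from a long input to its block marginals.

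## 4. The second-order coding rate

We can now state the main result.

**Theorem 4.1.** *Suppose the channel is approximable, and let $C$ and $V^\pm$ be as in Theorem 3.1. Then, for every $\varepsilon\in(0,1)$,*

$$\log M^*(n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+o(\sqrt n),$$

*where $V_\varepsilon=V^-$ for $\varepsilon\le1/2$ and $V_\varepsilon=V^+$ for $\varepsilon>1/2$. In particular, $V^\pm$ do not depend on $\delta$.*

**Corollary 4.1.** *Expansion (1.1) holds, with finite dispersions, for the channels of Examples 2.1 and 2.2, and for those of Example 2.3 that satisfy (2.2).*

*Proof.* Only the truncation in Example 2.1 needs comment. It alters the output with probability $O(1/n)$. Hence $M^*(n,\varepsilon)$ lies between the code sizes of the truncated channel at levels $\varepsilon$ and $\varepsilon+O(1/n)$. The function $\varepsilon\mapsto\sqrt{V_\varepsilon}\Phi^{-1}(\varepsilon)$ is continuous, so the expansion carries over. $\square$

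Hayashi [9] gives an information-spectrum expression for the second-order rate of an arbitrary channel. That expression does not by itself show that the rate is finite, or Gaussian in $\varepsilon$. Theorem 4.1 proves both, with no assumption of symmetry, positive transition probabilities or a unique optimal input. Like the capacity of these channels, the dispersions are given by limits rather than in closed form.

The exponent in (2.2) is the best possible.

**Proposition 4.1.** *There is a binary erasure channel of the form in Example 2.3, with $\beta_m\le2/m$ and $C_n=(n/2)\log2$, such that for every $\varepsilon<1/2$,*

$$\frac{\log M^*(n,\varepsilon)-C_n}{\sqrt n}\to-\infty .$$

## 5. The deletion channel

The deletion channel removes each letter independently with probability $q\in(0,1)$, without marking its position. We assume $|\mathcal X|\ge2$. Its capacity $C$ is unknown, but it is positive (Mitzenmacher and Drinea [11]). The strong converse is due to Ahlswede and Wolfowitz [2], and Morozov and Duman [12] give numerical bounds at finite lengths.

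Theorem 4.1 allows $V^-=0$, as happens for a noiseless channel. The next result excludes this for deletions.

**Theorem 5.1.** *The deletion channel satisfies (1.1), with*

$$0<\frac{q}{1-q}\,C^2\le V^-\le V^+<\infty .$$

Thus, at any fixed error probability below $1/2$, the best rate falls short of capacity by exactly the order $n^{-1/2}$. The proof lets the encoder simulate additional deletions, a device related to the fragmentation of Rahmati and Duman [17]. We do not determine whether $V^-=V^+$ for this channel.

## Appendix

We write $t_\pm$ for positive and negative parts, and often use $t_+\le e^t$. We also use the following consequence of Burkholder's inequality: martingale differences satisfy

$$\Big\|\sum_jD_j\Big\|_p\le b_p\Big(\sum_j\|D_j\|_p^2\Big)^{1/2}.$$

### A.1. Proofs of the results of Section 3

We first replace log-probabilities by Lipschitz functions. This is in the spirit of the blowing-up method of Ahlswede, Gács and Körner [1], and of the concentration arguments of Polyanskiy and Verdú [16].

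Two strings of $S_n$ at distance $l$ are joined by $l$ edits that stay in $S_n$: delete first and insert last. Each string of $S_n$ admits at most $2|\mathcal Y|(Kn^2+1)$ single edits. With $\lambda_n=\log\{4|\mathcal Y|(Kn^2+1)\}$, it follows that

$$\sum_{y\in S_n}e^{-\lambda_nd(y,z)}\le2,\qquad z\in S_n.$$

For a law $Q$ on $S_n$ and any string $y$, define

$$h_Q(y)=\min_{z\in S_n}\{-\log Q(z)+\lambda_nd(y,z)\}.$$

This function is $\lambda_n$-Lipschitz, and

$$h_Q\le-\log Q\ \text{ on }S_n,\qquad\sum_{y\in S_n}e^{-h_Q(y)}\le2.\tag{A.1}$$

If $Y\sim Q$, the nonnegative variable $-\log Q(Y)-h_Q(Y)$ has exponential moment at most $2$. Hence

$$\|\log Q(Y)+h_Q(Y)\|_p\le\kappa.\tag{A.2}$$

Next, let $Y\sim Q$ and $\bar Y\sim\bar Q$ be coupled variables in $S_n$. By the definition of $h_Q$,

$$\log Q(Y)-\log\bar Q(\bar Y)\le\lambda_nd(Y,\bar Y)+\{-h_Q(\bar Y)-\log\bar Q(\bar Y)\}.$$

By (A.1), the positive part of the term in braces has mean at most $2$. By symmetry,

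$$E|\log Q(Y)-\log\bar Q(\bar Y)|\le2\lambda_nEd(Y,\bar Y)+4.\tag{A.3}$$

**Lemma A.1.** *Let $\eta>0$. For every $x\in\mathcal X^n$ and every $1$-Lipschitz function $F$ on strings, $Y\sim W_n(\cdot|x)$ satisfies $\|F(Y)-EF(Y)\|_p\le\kappa n^{1/2+\eta}$.*

*Proof.* Let $A_n\le Kn^2$ be the supremum of the left side over $x$ and $F$. Fix $k\ge3$ such that $b_p\sqrt k\,(2/k)^{1/2+\eta}\le1/2$. For $n\ge k$, apply Lemma 2.1 with $k$ blocks of lengths $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$.

Reveal $Y_1,\dots,Y_k$ in turn. Given the past, the $j$th martingale difference of $F(Y_1\cdots Y_k)$ is a centered $1$-Lipschitz function of $Y_j$, by (2.1). Its $L^p$ norm is therefore at most $A_{n_j}$. Thus

$$A_n\le b_p\sqrt k\max_{l\le2n/k}A_l+\kappa n^\gamma .$$

The claim follows by induction on $n$. $\square$

**Proof of Lemma 3.1.** By (A.2), applied both conditionally on $X$ and unconditionally, $\iota$ differs from

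$$h_{PW_n}(Y)-h_{W_n(\cdot|X)}(Y)$$

by a variable bounded in $L^p$. Given $X$, the displayed function of $Y$ is $2\lambda_n$-Lipschitz. Apply Lemma A.1 with $\eta/2$. $\square$

Put $\theta=(p-2)/(2p-2)$. Hölder's inequality gives $\|U\|_2\le\|U\|_1^\theta\|U\|_p^{1-\theta}$. Consequently, if $U$ and $U'$ have $L^p$ norms at most $\kappa n^{1/2+\eta}$, then

$$|EU^2-EU'^2|\le\kappa\big(\|U-U'\|_1/\sqrt n\big)^\theta n^{1+2\eta}.\tag{A.4}$$

Now let $X\sim P$ be split into blocks $X_1,\dots,X_k$ as in Lemma 2.1. Apply that coupling conditionally on $X$. Let $\iota_j,\xi_j,\Delta_j,v_j$ be the quantities of Section 3 for the pair $(X_j,Y_j)$, and put $\Delta=\Delta_n(P)$. Let $R$ be the law of $\mathbf Y=(Y_1,\dots,Y_k)$, with marginals $R_j$. Define

$$T=\log\frac{R(\mathbf Y)}{\prod_jR_j(Y_j)},\qquad\omega=km^\gamma\log(2n).$$

Then $ET\ge0$. Also $ET_-\le Ee^{-T}\le1$, and $T=0$ if the $X_j$ are independent.

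**Lemma A.2.** *For every $P$,*

$$E\Big|\iota-\sum_j\iota_j+T\Big|\le\kappa\omega,\qquad\Big|C_n-\sum_jC_{n_j}\Big|\le\kappa\omega,\qquad ET+\sum_j\Delta_j\le\Delta+\kappa\omega .$$

*Proof.* The concatenation $\bar Y=Y_1\cdots Y_k$ belongs to $S_n$. Let $\bar R$ be its law. Each string has at most $(Kn^2+1)^{k-1}$ decompositions into $k$ pieces. So the nonnegative variable $\log\bar R(\bar Y)-\log R(\mathbf Y)$, whose mean is the conditional entropy $H(\mathbf Y|\bar Y)$, has mean at most $\kappa k\log(2n)$. Together with (A.3) and Lemma 2.1, this gives

$$E|\log PW_n(Y)-\log R(\mathbf Y)|\le\kappa\omega.$$

The same argument applies conditionally on $X$. The information density of $(X,\mathbf Y)$ is $\sum_j\iota_j-T$, so the first bound follows.

Taking expectations yields

$$\Big|I_n(P)-\sum_jE\iota_j+ET\Big|\le\kappa\omega.$$

Since $ET\ge0$, this shows $C_n\le\sum_jC_{n_j}+\kappa\omega$. Independent optimal blocks give the reverse inequality. Substituting the definitions of the deficiencies gives the third bound. $\square$

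For $m\le n$, the *$m$-partition* has $k=\lfloor n/m\rfloor$ blocks. The first $k-1$ have length $m$, and the last has length in $[m,2m)$. Call block $j$ *regular* if $j<k$ and $\Delta_j\le m^\delta$. Let $\varphi\ge1/k$ be the proportion of irregular blocks.

**Lemma A.3.** *For the $m$-partition and every $\eta>0$,*

$$\varphi\le\kappa\Big(\frac{\Delta m^{1-\delta}}n+m^{\gamma-\delta}\log(2n)+\frac mn\Big),$$

$$V_m^--\kappa\varphi m^{2\eta}\le\frac1n\sum_jv_j\le V_m^++\kappa\varphi m^{2\eta}.$$

*Proof.* The first bound is Markov's inequality applied to $\sum_j\Delta_j\le\Delta+\kappa\omega$. A regular block has $v_j/m\in[V_m^-,V_m^+]$, and the regular blocks occupy a fraction at least $1-2\varphi$ of the length $n$. By Lemma 3.1, every $v_j/m$, as well as $V_m^-$, is at most $\kappa m^{2\eta}$. These facts give the second bound. $\square$

**Proof of Theorem 3.1.** (a) Lemma A.2 gives $|C_{2n}-2C_n|\le\kappa n^\gamma\log(2n)$. Hence $c(n)=\lim_lC_{2^ln}/(2^ln)$ exists, and

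$$|C_n-nc(n)|\le\kappa n^\gamma\log(2n).$$

The same lemma, with $n$ blocks of length $2^l$, gives $C_{2^ln}-nC_{2^l}=o(2^l)$. Thus $c(n)=c(1)=:C$.

(b) Choose $\mu<1$ with $\mu^3(1-\delta)>1/2$. Suppose that

$$n^{\mu^3}\le m\le n^\mu,\tag{A.5}$$

and let $P$ satisfy $\Delta\le n^\delta$. For the $m$-partition there is $c>0$, depending only on $\gamma,\delta,\mu$, such that

$$\Delta+\omega\le\kappa n^{1/2-c},\qquad\varphi\le\kappa n^{-c}.$$

Since $E|T|\le ET+2$, Lemma A.2 implies

$$E\Big|\xi-\sum_j\xi_j\Big|\le2E\Big|\iota-\sum_j\iota_j\Big|\le\kappa(\Delta+\omega)\le\kappa n^{1/2-c}.$$

Given $X$, the $\xi_j$ are independent and centered. Therefore $E(\sum_j\xi_j)^2=\sum_jv_j$, and Lemma 3.1 with Burkholder's inequality gives $\|\sum_j\xi_j\|_p\le\kappa n^{1/2+\eta}$. By (A.4),

$$\Big|v_n(P)-\sum_jv_j\Big|\le\kappa n^{1-\theta c+2\eta}.$$

Take $\eta=\theta c/4$ and $\rho=\theta c/2$. Lemma A.3 now shows that, under (A.5),

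$$V_n^+\le V_m^++\kappa n^{-\rho},\qquad V_n^-\ge V_m^--\kappa n^{-\rho}.\tag{A.6}$$

To iterate, fix a large $m$ and any $n$ with $n^\mu\ge m$. Start from $n_0=n$. As long as $n_l^{\mu^3}>m$, put $n_{l+1}=\lceil n_l^{\mu^2}\rceil$. When this condition first fails, put $n_{l+1}=m$ and stop. The inequality $n_l^\mu\ge m$ persists until the last step, so every consecutive pair satisfies (A.5). Each step at least halves the length. Summing (A.6) gives

$$V_n^+\le V_m^++\kappa m^{-\rho},\qquad V_n^-\ge V_m^--\kappa m^{-\rho}.$$

Letting $n\to\infty$ shows that $V_n^+$ is bounded, and hence so is $V_n^-$. Letting $m\to\infty$ afterwards gives $\limsup V_n^\pm\le\liminf V_n^\pm$. $\square$

### A.2. Proof of Theorem 4.1

There is a law $Q_n$ on $S_n$ whose relative entropies satisfy $D(W_n(\cdot|x)\,\|\,Q_n)\le C_n$ for every $x$ ([7], Theorem 4.5.1). Define

$$g_n(x,y)=\log W_n(y|x)+h_{Q_n}(y),\qquad u_n(x)=\operatorname{Var}g_n(x,Y),\quad Y\sim W_n(\cdot|x).$$

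Unlike $\iota$, the function $g_n$ does not depend on the input law.

**Lemma A.4.** *Let $\eta>0$. For every $x$ and $Y\sim W_n(\cdot|x)$,*

$$Eg_n(x,Y)\le C_n,\qquad\|g_n(x,Y)-Eg_n(x,Y)\|_p\le\kappa n^{1/2+\eta}.\tag{A.7}$$

*For every input law $P$ with deficiency $\Delta$,*

$$E\big(\iota-g_n(X,Y)\big)_+\le2,\qquad E\big|E[\iota|X]-C_n\big|\le2\Delta+6,\tag{A.8}$$

$$|Eu_n(X)-v_n(P)|\le\kappa\big((1+\Delta)/\sqrt n\big)^\theta n^{1+2\eta}.\tag{A.9}$$

*Proof.* The first part of (A.7) follows from $h_{Q_n}\le-\log Q_n$. The second follows from (A.2) and Lemma A.1, as in the proof of Lemma 3.1.

Put $U=g_n(X,Y)-\iota$. By (A.1), $EU_-\le Ee^{-U}\le2$. Also $EU\le\Delta$, so $E|U|\le\Delta+4$. The nonnegative variable $C_n-E[g_n(X,Y)|X]$ has mean $\Delta-EU\le\Delta+2$. This proves (A.8). Finally, apply (A.4) to $\xi$ and $g_n(X,Y)-E[g_n(X,Y)|X]$. Their difference has $L^1$ norm at most $2(\Delta+4)$, which gives (A.9). $\square$

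We use two standard coding bounds. For every $P$, $M$ and $t>0$, there is a code with $M$ messages whose average error is at most

$$P(\iota\le\log M+t)+e^{-t}\tag{A.10}$$

(Shannon [18]). Conversely, if $P$ is the law of the codeword of a uniform message in a code with $M$ messages, then

$$P(\text{correct decoding},\ \iota\le\log M-t)\le e^{-t}\tag{A.11}$$

(Verdú and Han [21]). Indeed, on this event $W_n(y|x)\le Me^{-t}PW_n(y)$, and the decoding sets are disjoint.

Below, $\mathcal N$ is standard normal and $a^*=\sqrt{V_\varepsilon}\,\Phi^{-1}(\varepsilon)$. Observe that

$$a^*=\max_{V^-\le v\le V^+}\sqrt v\,\Phi^{-1}(\varepsilon).\tag{A.12}$$

**The lower bound.** Choose $\mu<1$ with $\mu(1-\delta)>1/2$, and use the $m$-partition with $m=\lfloor n^\mu\rfloor$. Then $km^\delta$ and $\omega$ are $o(\sqrt n)$.

Take independent input blocks. The first $k-1$ have a common law $P_m$ with $\Delta_m(P_m)\le m^\delta$ and $v_m(P_m)/m\to V_\varepsilon$. Such laws exist by Theorem 3.1(b). The last block has an optimal law. Since $T=0$, Lemma A.2, (A.8) and Theorem 3.1(a) give

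$$\iota=nC+\sum_j\xi_j+o_P(\sqrt n).$$

The $\xi_j$ are independent and centered. For small $\eta$, Lemma 3.1 shows that the last block has variance $o(n)$, so $n^{-1}\sum_jE\xi_j^2\to V_\varepsilon$. It also gives

$$n^{-p/2}\sum_jE|\xi_j|^p\le\kappa k^{1-p/2}m^{p\eta}\to0.\tag{A.13}$$

By Lyapunov's theorem, $(\iota-nC)/\sqrt n$ converges in law to $\sqrt{V_\varepsilon}\,\mathcal N$.

Fix $a<a^*$ and put $M=\lceil\exp(nC+a\sqrt n)\rceil$. The case $M=1$ is trivial. Otherwise, (A.10) with $t=\log n$ yields codes whose errors have upper limit at most $P(\sqrt{V_\varepsilon}\,\mathcal N\le a)$. This is less than $\varepsilon$, also when $V_\varepsilon=0$. Hence $\log M^*(n,\varepsilon)\ge nC+a\sqrt n$ for large $n$.

**The upper bound.** Suppose that $a>a^*$ and that, for infinitely many $n$, there is a code with average error at most $\varepsilon$ and $\log M\ge nC+a\sqrt n$. Choose $\mu$ with

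$$\frac1{2(1-\gamma)}<\mu<\frac1{2(1-\delta)},$$

and use the $m$-partition with $m=\lfloor n^\mu\rfloor$. Then $k\le\omega=o(\sqrt n)$ for large $n$. The number $\eta>0$ will be taken sufficiently small in terms of $p,\gamma,\delta,\mu$.

*Step 1: selecting a subcode.* By Markov's inequality, a fraction at least $1/(2n)$ of the messages have error probability at most $\varepsilon+1/n$. For a codeword $x$ with blocks $x_j$, put

$$s^2(x)=\sum_ju_{n_j}(x_j)\le\kappa n^2.$$

Among the retained messages, keep those with the most frequent value of $\lfloor s^2(x)\rfloor$. Their number $M'$ satisfies

$$\log M'\ge nC+a\sqrt n-\kappa\log n.\tag{A.14}$$

Let $J$ be uniform on these messages, and let $X\sim P$ be its codeword. Then $|s^2(X)-Es^2(X)|\le1$.

*Step 2: the deficiency is small.* Put $b=\log M'-2\log n$ and $\pi=(1-\varepsilon)/4$. By (A.11) and Markov's inequality,

$$P(\text{correct decoding},\ \iota\le b\mid J)\le\pi$$

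outside a set of messages of probability at most $\kappa n^{-2}$. For the other messages and large $n$, we have $P(\iota>b\mid J)\ge\pi$, because each has success probability at least $2\pi$. It follows that

$$E[\iota|J]\ge b-\pi^{-1}E[\,|\xi|\mid J].$$

For every message, $E[\iota|J]$ is a relative entropy and so is nonnegative. Averaging and using Lemma 3.1, we obtain

$$I_n(P)\ge(1-\kappa n^{-2})b_+-\kappa n^{1/2+\eta}.$$

By (A.14) and Theorem 3.1(a), $\Delta\le\kappa n^{1/2+\eta}$.

*Step 3: locating the variance.* Since $\mu(1-\delta)<1/2$, Lemma A.3 gives $\varphi m^{2\eta}\to0$ for small $\eta$. Apply (A.9) on the regular blocks, and (A.7) and Lemma 3.1 on the others. This yields

$$\frac1n\Big|Es^2(X)-\sum_jv_j\Big|\le\kappa\big(m^{-\theta(1/2-\delta)+2\eta}+\varphi m^{2\eta}\big)\to0.$$

By Lemma A.3 and Theorem 3.1(b), we may pass to a subsequence on which $Es^2(X)/n\to v\in[V^-,V^+]$. By Step 1, $s^2(x)/n\to v$ uniformly over the subcode.

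*Step 4: conclusion.* Put

$$G=\sum_j\big\{g_{n_j}(X_j,Y_j)-E[g_{n_j}(X_j,Y_j)|X]\big\}.$$

Given $X$, this is a sum of independent centered variables with variance $s^2(X)$. By (A.7), the Lyapunov bound (A.13) holds for these variables, uniformly in the codeword. Hence $G/\sqrt n$ converges in law to $\sqrt v\,\mathcal N$.

Lemma A.2, the bound $ET_-\le1$, and the first parts of (A.7) and (A.8) show that

$$\iota\le\sum_jC_{n_j}+G+H,$$

where $H\ge0$ and $EH\le\kappa\omega+2k+1=o(\sqrt n)$. Moreover, $\sum_jC_{n_j}=nC+o(\sqrt n)$. By (A.11),

$$1-\varepsilon-1/n\le P(\iota>b)+n^{-2}.$$

Using (A.14) and passing to the limit gives $1-\varepsilon\le P(\sqrt v\,\mathcal N\ge a)$.

But (A.12) gives $a>\sqrt v\,\Phi^{-1}(\varepsilon)$. If $v>0$, the last probability is therefore less than $1-\varepsilon$. If $v=0$, then $a>0$ and the probability vanishes. This contradiction proves the theorem. $\square$

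### A.3. Proofs of Proposition 4.1 and Theorem 5.1

**Proof of Proposition 4.1.** Let $\zeta_s=(\ell_s,B_s)$, where $B_s$ is a fair bit independent of the integer $\ell_s\ge1$, and $P(\ell_s>j)=(j+1)^{-2}$ for $j\ge0$. By the Borel–Cantelli lemma,

$$\sigma(t)=\min\{s\le t:s+\ell_s>t\}$$

is almost surely finite. The channel outputs $x_t$ if $B_{\sigma(t)}=1$, and an erasure symbol otherwise.

Resampling the innovations up to time $t-m$ changes the output at $t$ only if $\sigma(t)\le t-m$ in one of the two copies. Thus

$$\beta_m\le2\sum_{j\ge m}(j+1)^{-2}\le2/m.$$

Let $N_n$ count the unerased letters. Its law is symmetric about $n/2$, and $C_n=EN_n\log2=(n/2)\log2$.

The number of times $t$ with $\sigma(t)=s$ is

$$w_s=(\ell_s-A_s)_+,\qquad A_s=\max_{r<s}(r+\ell_r-s).$$

Here $A_s$ is finite and independent of $\ell_s$. Since $E\ell_s^2=\infty$, we have $\tau_L^2:=E[w_0^2\mathbf 1\{\ell_0\le L\}]\to\infty$ as $L\to\infty$.

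Fix $L$. Condition on all the $\ell_s$, and on all bits except those with $1\le s\le n-L$ and $\ell_s\le L$. Up to a constant, $N_n$ is then the sum of the independent bounded variables $w_sB_s$ over these indices. By the ergodic theorem, its conditional variance is almost surely $(1+o(1))n\tau_L^2/4$. The Berry–Esseen theorem gives, for every $A>0$,

$$\limsup_nP(|N_n-n/2|\le2A\sqrt n)\le\kappa A/\tau_L.$$

Letting $L\to\infty$ and using symmetry, we get $P(N_n>n/2-2A\sqrt n)\to1/2$.

Given the erasure pattern, there are only $2^{N_n}$ possible outputs. A code with $\log_2M\ge n/2-A\sqrt n$ therefore has success probability at most

$$E\min(1,2^{N_n}/M)\le P(N_n>n/2-2A\sqrt n)+2^{-A\sqrt n}\to1/2.$$

Since $A$ is arbitrary, the proposition follows. $\square$

**Proof of Theorem 5.1.** By Corollary 4.1 and the positivity of $C$, it remains to prove $V^-\ge qC^2/(1-q)$. Put

$$t=\sqrt{q/(1-q)},\qquad\varepsilon=\Phi(-2),\qquad n'=n-\lfloor t\sqrt n\rfloor .$$

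Take an optimal code of length $n$ with error at most $\varepsilon$. Let the encoder remove a uniformly chosen set of $n-n'$ positions and transmit the rest. The decoder is unchanged.

In the original scheme, the number $B$ of surviving letters is $\mathrm{Bin}(n,1-q)$. In the new scheme, the number $B'$ is $\mathrm{Bin}(n',1-q)$. In both, given that $b$ letters survive, their positions form a uniform $b$-subset of $\{1,\dots,n\}$. The two error probabilities are therefore $E\psi(B)\le\varepsilon$ and $E\psi(B')$, for one function $\psi$ with values in $[0,1]$.

The ratio $P(B'=b)/P(B=b)$ is nonincreasing in $b$. Let $z_n$ be the least integer with $P(B\le z_n)\ge\varepsilon$. The Neyman–Pearson lemma and the central limit theorem give

$$E\psi(B')\le P(B'\le z_n)\to\Phi\Big(-2+t\sqrt{(1-q)/q}\Big)=\Phi(-1).$$

Some deterministic choice of the removed set does at least as well as the random one. Hence $M^*(n',\varepsilon')\ge M^*(n,\varepsilon)$ for every $\varepsilon'\in(\Phi(-1),1/2)$ and all large $n$. Applying Theorem 4.1 to both sides gives

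$$\sqrt{V^-}\,\big(\Phi^{-1}(\varepsilon')+2\big)\ge tC.$$

Letting $\varepsilon'\downarrow\Phi(-1)$ yields $\sqrt{V^-}\ge tC$. $\square$
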